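\documentclass[reqno,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\G{{\mathbb G}}
\newcommand\Gnp{{\mathbb G}_{n,p}}
\newcommand\xx{{\mathbf x}}
\newcommand\yy{{\mathbf y}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cU{{\mathcal U}}
\newcommand\indic[1]{{\mathbf 1}_{\{#1\}}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\begin{document}
\title{Counting extensions by planting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Spencer, \v{S}ileikis and Warnke determined when all
extension counts of a strictly balanced rooted graph in~$\Gnp$ lie within a
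factor $1\pm\eps$ of their mean. We give a short self-contained proof of their
theorem, in both the grounded and the ungrounded case. Both sides of the
threshold are obtained by adding random extensions to~$\Gnp$, and the only
probabilistic inequalities used are those of Markov and Cauchy--Schwarz.
\end{abstract}

\section{Introduction}
Extension counts measure how evenly the small subgraphs of a random graph are
spread over its vertices. The simplest examples are degrees, codegrees, and the
number of triangles at a vertex. They were important in the work of Shelah and
Spencer~\cite{SS} on zero-one laws, and have since become a standard tool in
random graph theory (see~\cite{JLR}).

Spencer~\cite{S} showed that, for a strictly balanced rooted graph, all
extension counts in the binomial random graph~$\Gnp$ are typically close to
their mean once that mean is a large multiple of $\log n$. He asked whether
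such a condition is needed. \v{S}ileikis and Warnke~\cite{SW} settled this by
locating the threshold for concentration. Later work~\cite{AGSW,VZ} gives finer
information on the largest count for special classes of rooted graphs, but we
know of no second proof of the threshold result. In this paper we give one,
which needs no estimate of the probability that a given root has too many
extensions.

\subsection{Main result}
A \emph{rooted graph} $(G,H)$ consists of a graph~$H$ and an induced
subgraph~$G$ with $V(G)=\{1,\dots,v_G\}$, where $v_G\ge1$ and $e_H>e_G$.
A \emph{root} is a tuple $\xx=(x_1,\dots,x_{v_G})$ of distinct vertices
of~$[n]$. An \emph{extension} of~$\xx$ is a copy of
$(V(H),E(H)\setminus E(G))$ in which each $j\in V(G)$ is mapped to~$x_j$.
We write $X_\xx$ for the number of extensions of~$\xx$ in~$\Gnp$, and
$\mu:=\E X_\xx$ for its mean, which is the same for all roots. The rooted graph
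is \emph{strictly balanced} if
\begin{equation}\label{eq:bal}
\frac{e_J-e_G}{v_J-v_G}<\frac{e_H-e_G}{v_H-v_G}
\qquad\text{for all } G\subsetneq J\subsetneq H,
\end{equation}
and \emph{grounded} if some edge of~$H$ joins $V(G)$ to $V(H)\setminus V(G)$.
We are interested in the event
\[
\cA:=\bigl\{\,|X_\xx-\mu|<\eps\mu \text{ for every root }\xx\,\bigr\}.
\]

\begin{theorem}[\v{S}ileikis and Warnke~{\cite[Theorem~1]{SW}}]\label{thm:main}
Every strictly balanced rooted graph $(G,H)$ has constants $c,C,\alpha>0$ with
the following properties, for any $p=p(n)\in[0,1]$ and
$\eps=\eps(n)\in[n^{-\alpha},1]$.
\begin{enumerate}
\item In the grounded case,
\[
\lim_{n\to\infty}\Pr(\cA)=
\begin{cases}0&\text{if }\eps^2\mu\le c\log n,\\
1&\text{if }\eps^2\mu\ge C\log n.\end{cases}
\]
\item In the ungrounded case,
\[
\lim_{n\to\infty}\Pr(\cA)=
\begin{cases}0&\text{if }\eps^2\mu\to0,\\
1&\text{if }\eps^2\mu\to\infty.\end{cases}
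\]
\end{enumerate}
\end{theorem}

\noindent
The idea for the $0$-statements is to plant $k=\lceil2\eps\mu\rceil$ disjoint
extensions at a random root. This pushes the count at that root out of the
permitted window. So if planting hardly changes the distribution of the random
graph, then $\cA$ must be unlikely. The second moment of the likelihood ratio
turns out to be at most $e^{O(k^2/\mu)}=e^{O(\eps^2\mu+1)}$. In the grounded
case this factor arises only when two independent plantings use the same root,
which has probability $O(1/n)$, and this explains the logarithm in~(i). For the
$1$-statements we plant a single extension, which yields a recursion for both
tails of~$X_\xx$.

\subsection{Discussion: earlier work}
The proof of the grounded $0$-statement in~\cite{SW} applies the second moment
method to the roots having exactly $\lceil(1+\eps)\mu\rceil$ extensions, all of
them disjoint. This requires probabilities up to a factor $1+o(1)$, which are
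obtained from the inequalities of Harris and Janson together with overlap
counting, and it also uses Stirling's formula. The grounded $1$-statement
combines Janson's inequality, an upper tail inequality of Warnke, and central
moment estimates. Part~(ii) is derived from a more general theorem, which rests
on asymptotic normality and an analysis of densest subgraphs. We use none of
these results, and both parts of Theorem~\ref{thm:main} come from the same
lemmas.

The general ideas behind our argument are known. Proving anti-concentration by
a perturbation that moves a statistic but is small in total variation is the
method of Chatterjee~\cite{Ch}. The second moment formula~\eqref{eq:second} is
standard in the detection of planted subgraphs; see~\cite{AALRS,Hu},
and~\cite{NPW} for planted stars, the simplest instance of our planted graph.
Concentration from bounded size-biased couplings is due to Ghosh and
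Goldstein~\cite{GG}. The recursion in Section~\ref{sec:one} is that of Arratia
and Baxendale~\cite{AB} with an additive error; unbounded couplings are treated
more generally by Cook, Goldstein and Johnson~\cite{CGJ}.
Lemma~\ref{lem:degree} is a moment bound in the spirit of~\cite{JOR,S,Vu}.
From~\cite{SW} we keep the use of disjoint extensions at disjoint roots, the
density facts behind Lemma~\ref{lem:density}, and the comparison of different
roots in Section~\ref{sec:ungrounded}. Our contribution is the choice of
planting, and the observation that it reduces the whole theorem to the single
estimate~\eqref{eq:overlap}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the notation and two basic lemmas. We prove
Theorem~\ref{thm:main}~(i) in Section~\ref{sec:grounded}, and
Theorem~\ref{thm:main}~(ii) in Section~\ref{sec:ungrounded}. We close with some
remarks in Section~\ref{sec:conclusion}.

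\section{Preliminaries}\label{sec:prelim}
From now on $(G,H)$ is strictly balanced, $n$ is large, and implicit constants
depend only on $(G,H)$. We write $\G:=\Gnp$ and
\[
r:=v_G,\qquad a:=v_H-v_G,\qquad b:=e_H-e_G,\qquad \alpha:=\frac1{5ab}.
\]
Each root has the same number $N=\Theta(n^a)$ of extensions in~$K_n$, and
$\mu=Np^b$. If $\mu<1/2$, then no integer lies strictly between $(1-\eps)\mu$
and $(1+\eps)\mu$, so $\Pr(\cA)=0$. As the hypotheses of the $1$-statements
force $\mu\to\infty$, we may therefore \emph{assume $\mu\ge1/2$ throughout}.

The $a$ vertices of an extension that lie outside its root are called
\emph{inner}. Every edge of an extension has an inner endpoint, because $G$ is
induced. Conversely, every inner vertex lies on an edge, by $b\ge1$ and
part~(i) of the next lemma. We thus identify extensions, and all graphs
on~$[n]$, with their edge sets. Strict balancedness is used only through the
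following lemma, whose proof is postponed to Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:density}
\begin{enumerate}
\item The graph $H-V(G)$ is connected.
\item Let $\xx$ be a root, let $W\subseteq[n]$, and let $F$ be a set of edges
inside~$W$. Summing over the extensions $E\not\subseteq F$ of~$\xx$ in~$K_n$
that have an inner vertex in~$W$, we have
\begin{equation}\label{eq:overlap}
\sum_E p^{|E\setminus F|}=O\bigl(|W|^a\mu\, n^{-1/b}\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\noindent
The second lemma describes the effect of planting a random set of edges.

\begin{lemma}\label{lem:plant}
Let $S$ and $S'$ be identically distributed random sets of edges of~$K_n$, with
$S,S',\G$ independent. Set
$L:=\E\bigl[p^{-|S|}\indic{S\subseteq\G}\bigm|\G\bigr]$. Then $\E L=1$, and for
every family $\cU$ of graphs on~$[n]$,
\begin{align}
\Pr(\G\cup S\in\cU)&=\E\bigl[L\,\indic{\G\in\cU}\bigr],\label{eq:first}\\
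\E L^2&=\E\,p^{-|S\cap S'|}.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
For fixed~$S$, the graph $\G\cup S$ is distributed as $\G$ conditioned on the
event $S\subseteq\G$, which has probability~$p^{|S|}$. Averaging over~$S$
gives~\eqref{eq:first}, and in particular $\E L=1$. For fixed $S$ and~$S'$ we
have $p^{-|S|-|S'|}\,\Pr(S\cup S'\subseteq\G)=p^{-|S\cap S'|}$, and averaging
gives~\eqref{eq:second}.
\end{proof}

\section{Grounded case (Theorem~\ref{thm:main}~(i))}\label{sec:grounded}
The lemmas in this section are stated for all strictly balanced $(G,H)$, since
we use them again in Section~\ref{sec:ungrounded}.

\subsection{The $0$-statement}\label{sec:zero}
Let $k:=\lceil2\eps\mu\rceil$. Since $k\le4\eps\mu$ when $\eps\mu\ge1/2$, and
$k=1$ otherwise, we have
\begin{equation}\label{eq:k}
k^2/\mu\le
\begin{cases}16\eps^2\mu&\text{if }\eps\mu\ge1/2,\\
2&\text{otherwise.}\end{cases}
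\end{equation}

\begin{lemma}\label{lem:zero}
There is a constant $B\ge1$ such that, for $\eps\in[n^{-\alpha},1]$ with
$\eps^2\mu\le\log n$, each of the following conditions implies $\Pr(\cA)\to0$:
\textup{(a)}~$(G,H)$ is grounded and $e^{Bk^2/\mu}=o(n)$;
\textup{(b)}~$k^2/\mu\to0$.
\end{lemma}

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:main}~(i)]
Take $c:=1/(32B)$. If $\eps^2\mu\le c\log n$, then~\eqref{eq:k} gives
$e^{Bk^2/\mu}=O(\sqrt n)$, so Lemma~\ref{lem:zero}~(a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
The assumptions give $\mu\le n^{2\alpha}\log n$ and $k=O(n^\alpha\log n)$. By
the choice of~$\alpha$,
\begin{equation}\label{eq:small}
k=o(n),\qquad kp^b=k\mu/N=o(1),\qquad k^{a+1}n^{-1/b}=o(1).
\end{equation}
Fix $s:=\lfloor n/(2r)\rfloor$ pairwise disjoint roots, and let $R$ be the set
of their vertices, so that $|R|\le n/2$. Pick one of these roots, $\xx$,
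uniformly at random. Then pick extensions $E_1,\dots,E_k$ of~$\xx$ in~$K_n$ one
at a time, each uniformly among those whose inner vertices avoid~$R$ and the
earlier extensions. At least $n/3$ vertices are always available, so each step
has $\Omega(N)$ options. We call the $E_i$ \emph{petals}, and note that they
are edge-disjoint. Let $S:=E_1\cup\dots\cup E_k$, chosen independently of~$\G$,
and let $L$ be as in Lemma~\ref{lem:plant}.

We first reduce the problem to bounding $\E L^2$. Let $\cU$ be the family of
graphs in which every root has fewer than $(1+\eps)\mu$ extensions. Clearly
$\G\cup S\in\cU$ implies $\G\in\cU$. Suppose that $\cA$ holds and that no petal
is contained in~$\G$. Then $\G\in\cU$, but $\G\cup S\notin\cU$, because in
$\G\cup S$ the root~$\xx$ has more than $(1-\eps)\mu+k\ge(1+\eps)\mu$
extensions. Using~\eqref{eq:first} and the Cauchy--Schwarz inequality, we
obtain
\begin{equation}\label{eq:reduce}
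\Pr(\cA)-kp^b\;\le\;\Pr(\G\in\cU)-\Pr(\G\cup S\in\cU)
\;=\;\E\bigl[(1-L)\indic{\G\in\cU}\bigr]\;\le\;\sqrt{\E L^2-1}.
\end{equation}
By~\eqref{eq:small} it thus suffices to show $\E L^2\le1+o(1)$.

Let $\xx',E'_1,\dots,E'_k,S'$ be an independent repetition of the construction,
and condition on $\xx$, $E_1,\dots,E_k$ and~$\xx'$. Let $\cF$ be the set of
extensions of~$\xx'$ in~$K_n$ with no inner vertex in~$R$, and let $t$ count
those contained in~$S$. We claim that
\begin{equation}\label{eq:t}
t\le k,\qquad\text{and}\qquad t=0
\ \text{ if $(G,H)$ is grounded and $\xx'\ne\xx$.}
\end{equation}
Indeed, let $E\in\cF$ with $E\subseteq S$. No edge of~$S$ joins inner vertices
of different petals, so by Lemma~\ref{lem:density}~(i) all inner vertices
of~$E$ belong to a single petal~$E_i$. Each edge of~$E$ meets one of these
vertices, so $E\subseteq E_i$ and hence $E=E_i$. This proves $t\le k$. In the
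grounded case $E$ has an edge at a vertex of~$\xx'$, whereas $S$ has no such
edge when $\xx'\ne\xx$. This proves~\eqref{eq:t}.

Given also $E'_1,\dots,E'_{i-1}$, the petal $E'_i$ is uniform on a subset
of~$\cF$ of size $\Omega(N)$. Since $\mu=Np^b$, the conditional expectation of
$p^{-|E'_i\cap S|}$ is therefore at most
\[
1+O\Bigl(\frac1N\sum_{E\in\cF:\,E\cap S\ne\emptyset}p^{-|E\cap S|}\Bigr)
=1+O\Bigl(\frac1\mu\sum_{E\in\cF:\,E\cap S\ne\emptyset}p^{|E\setminus S|}\Bigr)
\le1+B\bigl(t/\mu+k^an^{-1/b}\bigr)
\]
for some constant $B\ge1$. In the last step the terms with $E\subseteq S$
contribute~$t$ to the sum, and the others are bounded by~\eqref{eq:overlap}
with $F=S$ and $W$ the set of the $O(k)$ vertices of the petals $E_1,\dots,E_k$.
As $|S\cap S'|=\sum_i|E'_i\cap S|$, we may apply this bound for $i=k,\dots,1$
in turn. With~\eqref{eq:second} and~\eqref{eq:small}, this gives
\[
\E L^2\;\le\;\E\exp\bigl(Bkt/\mu+Bk^{a+1}n^{-1/b}\bigr)
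\;=\;(1+o(1))\,\E\, e^{Bkt/\mu}.
\]
By~\eqref{eq:t}, the last expectation is at most
$1+s^{-1}e^{Bk^2/\mu}=1+o(1)$ in case~(a), and at most $e^{Bk^2/\mu}=1+o(1)$ in
case~(b).
\end{proof}

\subsection{The $1$-statement}\label{sec:one}
Here we plant one extension, and the quantity $D$ below controls how many
further extensions this creates. Set
\[
m:=2b(a+r+1),\qquad T:=\mu\, n^{-1/(2b)},\qquad D:=2^{bm}+T.
\]
Since $\eps^2\ge n^{-2\alpha}\ge n^{-2/(5b)}$, we have
\begin{equation}\label{eq:D}
\eps^2\mu/D=\Omega\bigl(\min\{\eps^2\mu,\;n^{1/(10b)}\}\bigr).
\end{equation}

\begin{lemma}\label{lem:degree}
Fix a root~$\xx$, a vertex~$w$, and a set $F$ of at most $b$ edges. With
probability $1-O(n^{-a-r-1})$, at most $D$ extensions of~$\xx$ in $\G\cup F$
have $w$ as an inner vertex.
\end{lemma}

\begin{lemma}\label{lem:tail}
For every root~$\xx$ and every $\delta\in(0,1]$,
\[
\Pr\bigl(|X_\xx-\mu|\ge\delta\mu\bigr)
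\le3\exp\Bigl(-\frac{\delta^2\mu}{6aD}\Bigr)+O(n^{-r-1}).
\]
\end{lemma}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:main}~(i)]
If $\eps^2\mu\ge C\log n$ with $C$ large enough, then by~\eqref{eq:D} the bound
of Lemma~\ref{lem:tail} with $\delta=\eps$ is $O(n^{-r-1})$. Now sum over the
at most $n^r$ roots.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Consider sequences $(E_1,\dots,E_m)$ of extensions of~$\xx$ that all have $w$
as an inner vertex, and write $F_i:=F\cup E_1\cup\dots\cup E_i$. Call such a
sequence \emph{fresh} if $E_i\not\subseteq F_{i-1}$ for all~$i$, and let $Z$
count the fresh sequences in $\G\cup F$. A given sequence is present with
probability $\prod_ip^{|E_i\setminus F_{i-1}|}$. We sum over $E_m,\dots,E_1$ in
turn, applying~\eqref{eq:overlap} with $W$ consisting of~$w$ and the $O(1)$
endpoints of the edges in~$F_{i-1}$. This gives
$\E Z=O\bigl((\mu n^{-1/b})^m\bigr)$.

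On the other hand, $F_{i-1}$ has at most $bm$ edges, so it contains at most
$2^{bm}$ extensions of~$\xx$. If the conclusion of the lemma fails, we can thus
build a fresh sequence in $\G\cup F$ with more than $T$ choices at each step,
so that $Z\ge T^m$. By Markov's inequality this has probability
$O(n^{-m/(2b)})=O(n^{-a-r-1})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $S$ be a uniformly random extension of~$\xx$ in~$K_n$, independent of~$\G$.
Write $X:=X_\xx$, and let $X^*$ count the extensions of~$\xx$ in $\G\cup S$.
In Lemma~\ref{lem:plant} we now have $L=X/\mu$, so~\eqref{eq:first} shows that
\begin{equation}\label{eq:bias}
\Pr(X^*\in I)=\E\bigl[(X/\mu)\indic{X\in I}\bigr]
\qquad\text{for every interval }I.
\end{equation}
An extension counted by~$X^*$ but not by~$X$ shares an edge with~$S$, and hence
one of the $a$ inner vertices of~$S$. Setting $\Delta:=aD$, conditioning
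on~$S$, and using Lemma~\ref{lem:degree} with $F=S$, we get
\[
\eta:=\Pr(X^*>X+\Delta)=O(n^{-a-r-1}).
\]
Let $\theta:=(1+\delta/2)^{-1}$, and note that $1-\delta/2\le\theta$.
By~\eqref{eq:bias},
\begin{align*}
\Pr(X\ge u)&\le\theta\,\Pr(X^*\ge u)\le\theta\,\Pr(X\ge u-\Delta)+\eta
&&\text{if }u\ge(1+\delta/2)\mu,\\
\Pr(X\le u-\Delta)&\le\Pr(X^*\le u)+\eta\le\theta\,\Pr(X\le u)+\eta
&&\text{if }u\le(1-\delta/2)\mu.
\end{align*}
Starting from $(1\pm\delta)\mu$ and moving towards~$\mu$ in steps of
length~$\Delta$, we can apply each of these inequalities
$\ell:=\lfloor\delta\mu/(2\Delta)\rfloor$ times. It follows that
$\Pr(|X-\mu|\ge\delta\mu)\le2\theta^\ell+2\ell\eta$. This completes the proof,
since $2/3\le\theta\le e^{-\delta/3}$ and $\ell\le\mu\le n^a$.
\end{proof}

\subsection{Deferred proof of Lemma~\ref{lem:density}}\label{sec:deferred}
\begin{proof}[Proof of Lemma~\ref{lem:density}]
(i): Otherwise $V(H)\setminus V(G)$ splits into two nonempty parts, of sizes
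$a_1$ and~$a_2$, with no edges between them. If $b_i$ edges meet the $i$-th
part, then~\eqref{eq:bal} gives $b_i<a_ib/a$. Adding these two inequalities
yields $b<b$, which is absurd.

(ii): Suppose that $E$ has exactly $i\ge1$ inner vertices in~$W$ and exactly
$j<b$ edges in~$F$. These $j$ edges are spanned by~$\xx$ and these $i$
vertices, so they correspond to a graph $G\subsetneq J\subsetneq H$ with
$v_J-v_G=i$ and $e_J-e_G=j$. By~\eqref{eq:bal}, the integer $ib-ja$ is at
least~$1$. For each of the $O(1)$ possible pairs $(i,j)$ there are
$O(|W|^an^{a-i})$ such extensions, each contributing $p^{b-j}$ to the sum.
Finally, since $n^ap^b=\Theta(\mu)$ and $\mu\ge1/2$,
\[
n^{a-i}p^{b-j}=\bigl(n^ap^b\bigr)^{1-j/b}\,n^{-(ib-ja)/b}
=O\bigl(\mu\, n^{-1/b}\bigr).\qedhere
\]
\end{proof}

\section{Ungrounded case (Theorem~\ref{thm:main}~(ii))}\label{sec:ungrounded}
When $(G,H)$ is not grounded, $X_\xx$ is the number of copies of $K:=H-V(G)$
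in~$\G$ that avoid the vertices of~$\xx$. We fix an arbitrary root~$\yy$.

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{thm:main}~(ii)]
Assume $\eps^2\mu\to0$. Along those~$n$ with $\eps\mu\ge1/2$, the claim follows
from~\eqref{eq:k} and Lemma~\ref{lem:zero}~(b). For the remaining~$n$ we have
$\mu\le n^\alpha$, and on the event~$\cA$ all the $X_\xx$ equal the same
positive integer. In that event $\G$ contains a copy of~$K$, and any root~$\xx$
meeting this copy has $X_\xx$ smaller than the total number of copies. Since
$X_\yy=X_\xx$, the root~$\yy$ meets a copy of~$K$ as well. Hence
$\Pr(\cA)=O(n^{a-1}p^b)=O(\mu/n)=o(1)$.
\end{proof}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:main}~(ii)]
Assume $\eps^2\mu\to\infty$, so that $\eps^2\mu/D\to\infty$ by~\eqref{eq:D}.
By Lemma~\ref{lem:tail}, with probability $1-o(1)$ we have
$|X_\yy-\mu|<\eps\mu/2$. Also with probability $1-o(1)$, the conclusion of
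Lemma~\ref{lem:degree} with $F=\emptyset$ holds for all of the at most
$n^{r+1}$ choices of root and vertex. A copy of~$K$ that avoids one root but
not another is an extension of the first with an inner vertex in the second.
Thus $|X_\xx-X_\yy|\le rD\le\eps\mu/2$ for every root~$\xx$, and $\cA$ holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Our proof gives the explicit exponent $\alpha=1/(5ab)$, which we have not tried
to optimize. It bounds $\Pr(\cA)$ without exhibiting an atypical root, whereas
the argument of~\cite{SW} also finds, in the main range of the grounded case, a
root with exactly $\lceil(1+\eps)\mu\rceil$ extensions. We have not addressed
the results of~\cite{SW} on rooted graphs that are not strictly balanced, nor
the conjecture made there on the threshold for $\eps<n^{-\alpha}$.
Inequality~\eqref{eq:reduce} uses nothing about strict balancedness, so it
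would be interesting to know whether planting other graphs leads to sharp
$0$-statements in these settings.

\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AALRS} L.~Addario-Berry, O.~Angel, G.~Lugosi, M.~Z.~R\'acz and
T.~Schramm. The statistical threshold for planted matchings and spanning trees.
Preprint (2026), arXiv:2602.07669.

\bibitem{AGSW} P.~Ara\'ujo, S.~Griffiths, M.~\v{S}ileikis and L.~Warnke.
Extreme local statistics in random graphs: maximum tree extension counts.
arXiv:2310.11661.

\bibitem{AB} R.~Arratia and P.~Baxendale. Bounded size bias coupling: a Gamma
function bound, and universal Dickman-function behavior.
\emph{Probab.\ Theory Related Fields} {\bf 162} (2015), 411--429.

\bibitem{Ch} S.~Chatterjee. A general method for lower bounds on fluctuations
of random variables. \emph{Ann.\ Probab.} {\bf 47} (2019), 2140--2171.

\bibitem{CGJ} N.~Cook, L.~Goldstein and T.~Johnson. Size biased couplings and
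the spectral gap for random regular graphs.
\emph{Ann.\ Probab.} {\bf 46} (2018), 72--125.

\bibitem{GG} S.~Ghosh and L.~Goldstein. Concentration of measures via
size-biased couplings.
\emph{Probab.\ Theory Related Fields} {\bf 149} (2011), 271--278.

\bibitem{Hu} W.~Huleihel. Inferring hidden structures in random graphs.
arXiv:2110.01901.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}.
Wiley-Interscience (2000).

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for
subgraph counts in random graphs.
\emph{Israel J.\ Math.} {\bf 142} (2004), 61--92.

\bibitem{NPW} I.~Narang, W.~Perkins and T.~L.~H.~Wee. Optimal detection of
planted stars via a random energy model. Preprint (2026), arXiv:2602.15585.

\bibitem{SS} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs.
\emph{J.\ Amer.\ Math.\ Soc.} {\bf 1} (1988), 97--115.

\bibitem{SW} M.~\v{S}ileikis and L.~Warnke. Counting extensions revisited.
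\emph{Random Structures Algorithms} {\bf 61} (2022), 3--30; arXiv:1911.03012.

\bibitem{S} J.~Spencer. Counting extensions.
\emph{J.\ Combin.\ Theory Ser.~A} {\bf 55} (1990), 247--255.

\bibitem{VZ} S.~Vakhrushev and M.~Zhukovskii. Maximum number of symmetric
extensions in the random graph. arXiv:2306.06243.

\bibitem{Vu} V.~H.~Vu. On the concentration of multivariate polynomials with
small expectation. \emph{Random Structures Algorithms} {\bf 16} (2000),
344--363.

\end{thebibliography}
\end{document}
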